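\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,linkcolor=red,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\QQ}{\mathcal{Q}}
\newcommand{\KK}{\mathcal{K}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\tY}{\widetilde{Y}}
\newcommand{\ty}{\tilde{y}}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Index}{Index}

\begin{document}
\title[Obstructions to matricial stability and finite quotients]{Obstructions to matricial stability of discrete groups via finite quotients}
\author{Claude}
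\date{Autonomous unpublished manuscript}

\begin{abstract}
Dadarlat proved that nonzero rational cohomology in a positive even degree prevents an MF-group with a $\gamma$-element from being matricially stable, and he proved the analogous statement for completely positive approximate representations. We give a short proof of both results which uses no quasidiagonality arguments and no absorption theorem of Voiculescu type. The $\gamma$-element yields a finitely supported projection that almost commutes with a multiple of the regular representation. We copy this projection to a finite quotient and compress the regular representation of that quotient. The result is an approximate representation far from all genuine ones.
\end{abstract}

\maketitle

\section{Introduction}

Voiculescu \cite{Voi} and Kazhdan \cite{Kaz} found approximate unitary representations of $\Z^2$ and of surface groups that are not close to any representation. Dadarlat \cite{D21} showed that even-dimensional cohomology produces such examples in great generality. The purpose of this note is to give a simpler proof of his theorem.

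Throughout, $G$ is a countable discrete group, representations are unitary, and norms are operator norms. A map $\varphi:G\to M_N$ is \emph{ucp} if $\varphi(1)=1$ and all the matrices $(\varphi(s_i^{-1}s_j))_{i,j}$ are positive. A sequence of unital maps $\varphi_n:G\to M_{k_n}$ is an \emph{asymptotic homomorphism} if
\[
\|\varphi_n(st)-\varphi_n(s)\varphi_n(t)\|\to 0\qquad (s,t\in G).
\]
It is \emph{separating} if $\limsup_n\|\varphi_n(s)-1\|>0$ for each $s\neq 1$. The group $G$ is \emph{MF} if it has a separating unitary-valued asymptotic homomorphism, and \emph{weakly quasidiagonal} if it has a separating ucp one. It is \emph{MAP} if its finite dimensional representations separate its points.

Following \cite{ESS}, we call $G$ \emph{matricially stable} if for each unitary-valued asymptotic homomorphism $(\varphi_n)$ there are representations $\pi_n$ with $\|\varphi_n(s)-\pi_n(s)\|\to0$ for all $s$. Following \cite{D21}, we call $G$ \emph{weakly matricially stable} if for each ucp asymptotic homomorphism $(\varphi_n)$ there are finite dimensional representations $\sigma_n,\pi_n$ with $\|\varphi_n(s)\oplus\sigma_n(s)-\pi_n(s)\|\to0$ for all $s$. The definition of a $\gamma$-element is recalled in Section~\ref{sec:gamma}. Here are the two forms of the main theorem of \cite{D21}.

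\begin{theorem}[Dadarlat]\label{thm:1}
An MF-group $G$ which has a $\gamma$-element and satisfies $H^{2k}(G;\Q)\neq0$ for some $k\geq1$ is not matricially stable.
\end{theorem}

\begin{theorem}[Dadarlat]\label{thm:2}
Suppose that $G$ is weakly quasidiagonal, is weakly matricially stable and has a $\gamma$-element. Then $G$ is MAP, and $H^{2k}(G;\Q)=0$ for every $k\geq1$.
\end{theorem}

We derive both from the next statement. A group is \emph{locally residually finite} if its finitely generated subgroups are residually finite.

\begin{theorem}\label{thm:3}
Let $G$ be a locally residually finite group with a $\gamma$-element, and suppose that $H^{2k}(G;\Q)\neq0$ for some $k\geq1$. There are a finite set $S\subset G$ and a ucp asymptotic homomorphism $(\varphi_n)$ such that
\[
\max_{s\in S}\|\varphi_n(s)\oplus\sigma(s)-\pi(s)\|\geq\tfrac12
\]
for all $n$ and all finite dimensional representations $\sigma,\pi$ of $G$ of matching dimensions. The case $\dim\sigma=0$ is included.
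\end{theorem}

As in \cite{D21}, the obstruction is the Chern character of a vector bundle attached to $\varphi_n$. The difference lies in the construction of $\varphi_n$. In \cite{D21}, classes in $KK(C^*(G),\QQ)$, with $\QQ$ the universal UHF algebra, are obtained from the dual assembly map, universal coefficient theorems and a comparison of the K-homology of $EG$ and $\underline{E}G$. These classes are shown to come from $C^*_r(G)$ and, following Kubota \cite{Kub}, are factored through an intermediate quasidiagonal algebra. An absorption theorem then gives them quasidiagonal representatives, whose compressions are evaluated by the index formula of \cite{D14}.

The proof below uses none of these results, and no group $C^*$-algebra appears in it. We write down one Fredholm operator over the regular representation and replace it by a projection which differs from a constant one by a finite matrix. A finite matrix can be copied to a finite quotient, and neither its commutators nor its index class change. Complete positivity is automatic, since $\varphi_n$ is defined by compressing a representation.

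Several ingredients have earlier sources. Moving a compactly supported almost flat bundle to a finite cover is a geometric device of Gromov and Lawson \cite{GL} and Gromov \cite{Gro}, and Proposition~\ref{prop:copy} is an operator version of it. Almost flat bundles were linked to approximate representations in \cite{CGM}. Describing KK-classes by almost commuting projections is due to Willett and Yu \cite{WY}, and finite truncations of Fredholm representations appear in work of Manuilov \cite{Man}. Proposition~\ref{prop:fred} is a concrete case of Kasparov's argument for \cite[Thm.~6.5]{Kas}, with UHF coefficients as in \cite{D21}. We prove it directly.

Among later papers, \cite{D23} adapts the argument of \cite{D21} to $C^*$-stability, and Glebe \cite{Gle} gives explicit formulas in degree two for a smaller class of groups. Dadarlat and Glebe \cite{DG} and Willett \cite{Wil} classify approximate representations up to stable equivalence, under stronger hypotheses on $G$.

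Section~\ref{sec:lrf} reduces Theorems~\ref{thm:1} and~\ref{thm:2} to Theorem~\ref{thm:3}. Section~\ref{sec:gamma} constructs the Fredholm operator. It is the only place where KK-theory enters, and it needs only the formal properties of the Kasparov product and the stabilization theorem. Theorem~\ref{thm:3} is proved in Section~\ref{sec:proj}.

\section{Locally residually finite groups}\label{sec:lrf}

We use Malcev's theorem that finitely generated linear groups are residually finite \cite[6.4.13]{BO}.

\begin{lemma}\label{lem:map}
If $G$ is MF and matricially stable, or weakly quasidiagonal and weakly matricially stable, then $G$ is MAP and locally residually finite.
\end{lemma}

\begin{proof}
Apply stability to a separating sequence $(\varphi_n)$. If $\pi_n(s)=1$ for all $n$, then $\|\varphi_n(s)-1\|\to0$, so $s=1$. Thus $G$ is MAP. The images of a finitely generated subgroup under the $\pi_n$ are residually finite and separate its points, so the subgroup is residually finite.
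\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:1} and~\ref{thm:2}, assuming Theorem~\ref{thm:3}]
Theorem~\ref{thm:2} is immediate from Lemma~\ref{lem:map} and Theorem~\ref{thm:3}. If a group as in Theorem~\ref{thm:1} were matricially stable, Lemma~\ref{lem:map} would again allow us to apply Theorem~\ref{thm:3}. The resulting maps satisfy $\varphi_n(s)^*\varphi_n(s)=\varphi_n(s^{-1})\varphi_n(s)\to1$. By polar decomposition there are unital maps $u_n:G\to U(k_n)$ with $\|u_n(s)-\varphi_n(s)\|\to0$ for all $s$. Then $(u_n)$ is an asymptotic homomorphism which no sequence of representations approximates on $S$, a contradiction.
\end{proof}

Countable linear groups are locally residually finite, and they have $\gamma$-elements by \cite{GHW} and \cite{Tu}. So Theorem~\ref{thm:3} also recovers the following result of \cite{D21}.

\begin{corollary}
A weakly matricially stable countable linear group has no rational cohomology in positive even degrees.
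\end{corollary}

\section{The $\gamma$-element and Fredholm representations}\label{sec:gamma}

We begin with notation. Let $Y$ be a finite simplicial complex with vertices $1,\dots,m$ and barycentric coordinates $t_i$, and let $\tY\to Y$ be a principal $G$-covering. Choose a lift of each vertex. If $\ty$ lies over $y$ and $t_i(y)>0$, let $g_i=g_i(\ty)\in G$ be the element that moves the chosen lift of $i$ to a vertex of the simplex carrying $\ty$. The elements $s_{ij}=g_i^{-1}g_j$ do not depend on $\ty$. They form a finite symmetric set $S$ containing $1$.

For an operator-valued map $\varphi$ on $S$, define a matrix function on $Y$ by
\[
P_\varphi=\big(\sqrt{t_it_j}\,\varphi(s_{ij})\big)_{i,j=1}^m ,
\]
with entry $0$ where $s_{ij}$ is undefined. The scalar matrix $(\sqrt{t_it_j})$ has norm one, so
\begin{equation}\label{eq:norm}
\|P_\varphi\|\leq\max_{s\in S}\|\varphi(s)\|.
\end{equation}
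If $\pi$ is a representation of $G$ on $H$, then
\begin{equation}\label{eq:iso}
[\ty,v]\longmapsto\big(\sqrt{t_i}\,\pi(g_i)^{-1}v\big)_{i}
\end{equation}
is an isometry of the bundle $\tY\times_GH$ onto the range of the projection $P_\pi$. More generally, for a representation $\pi$ of any subgroup containing $S$, the matrix $P_\pi$ is a projection whose range has the constant transition functions $\pi(s_{ij})$.

Write $\ch_k$ for the component of the Chern character in $H^{2k}(Y;\Q)$. Flat bundles have zero real characteristic classes in positive degrees, by Chern--Weil theory \cite[App.~C]{MS} applied on a Euclidean neighborhood that retracts onto $Y$. Thus
\begin{equation}\label{eq:flat}
\ch_k[P_\pi]=0\qquad\text{if }\dim\pi<\infty\text{ and }k\geq1.
\end{equation}

Let $B=\KK\otimes\QQ$, where $\KK$ denotes the compact operators, so that $K_0(C(Y)\otimes B)=K^0(Y)\otimes\Q$. Put
\[
\HH=\ell^2(G)\otimes B,\qquad J=\KK(\ell^2(G))\otimes B.
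\]
Thus $J$ is the algebra of compact operators on the Hilbert $B$-module $\HH$. We write $\lambda$ for the left regular representation tensored with any identity operator. Operators on $\HH$ act diagonally on $\HH^m$.

\begin{lemma}\label{lem:e}
Let $Z$ be a countable CW complex and let $\alpha\in H^{2k}(Z;\Q)$, $k\geq1$. There is a continuous map $e$ from $Z$ to the projections of $B$ such that $\ch[e\circ f]=1+f^*\alpha$ for every map $f$ from a finite complex to $Z$.
\end{lemma}

\begin{proof}
Exhaust $Z$ by finite subcomplexes $\emptyset=Z_0\subset Z_1\subset\cdots$ and put $N_0=1$. We construct integers $N_i$, with $(i+1)N_i$ dividing $N_{i+1}$, and bundles $E_i$ over $Z_i$ such that
\[
\ch E_i=N_i(1+\alpha)|_{Z_i},\qquad E_{i+1}|_{Z_i}\cong E_i\otimes\C^{N_{i+1}/N_i}.
\]
Suppose that $E_i$ is given. The Chern character is a rational isomorphism on finite complexes. So there are a positive multiple $N$ of $(i+1)N_i$ and a class $x\in K^0(Z_{i+1})$ with $\ch x=N(1+\alpha)|_{Z_{i+1}}$, and the class $x|_{Z_i}-(N/N_i)[E_i]$ is torsion. After multiplying $x$ and $N$ by a suitable integer, this class is zero and $N>\dim Z_{i+1}$. In ranks above the dimension, every class is represented by a bundle and stably isomorphic bundles are isomorphic \cite[Ch.~9, \S1]{Hus}. So we may take $N_{i+1}=N$ and $[E_{i+1}]=x$.

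Identify $\QQ$ with $\varinjlim M_{N_i}$. The rank $N_i$ projections in $\KK\otimes M_{N_i}$ form a classifying space for bundles of rank $N_i$. Let $e_i$ be a map from $Z_i$ to this space classifying $E_i$. Then $e_{i+1}|_{Z_i}$ is homotopic to $e_i\otimes1$, and by homotopy extension we arrange inductively that they are equal. The union $e$ of the $e_i$ satisfies $[e|_{Z_i}]=[E_i]/N_i$, and each $f$ has image in some $Z_i$.
\end{proof}

Let $X$ be a second countable locally compact model of the universal proper $G$-space $\underline{E}G$. To say that $G$ has a \emph{$\gamma$-element} means that there are a separable $G$-$C_0(X)$-algebra $A$ and classes $\eta\in KK_G(\C,A)$, $d\in KK_G(A,\C)$ such that $\gamma=\eta\otimes_Ad$ pulls back to $1\in RKK_G(X;\C,\C)$; see \cite{Kas,Tu}. In particular $C_0(X)$ acts centrally, nondegenerately and equivariantly on $A$. A grading on $A$ makes no difference in what follows. By properness there is a continuous function $c:X\to[0,1]$ with $\sum_gc(g^{-1}x)=1$, the sum being locally finite.

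For a $G$-algebra or $G$-Hilbert module $D$, let $D_Y$ be the space of continuous $G$-maps $\tY\to D$. An equivariant Kasparov cycle $(E,T)$ gives the cycle $(E_Y,T_Y)$, where $T_Y(\ty)=\sum_it_i\,g_iTg_i^{-1}$. The resulting maps
\[
KK_G(D,D')\to KK(D_Y,D'_Y),\qquad z\mapsto z_Y,
\]
preserve Kasparov products. Indeed, they are given by pulling back to $\tY$ and then passing to the quotient by the free proper action \cite[\S2 and Thm.~3.4]{Kas}. Since $\tY$ admits a $G$-map to $X$, we have $\gamma_Y=1$.

\begin{proposition}\label{prop:fred}
Suppose that $G$ has a $\gamma$-element and that $H^{2k}(G;\Q)\neq0$, $k\geq1$. There are a covering $\tY\to Y$ as above and an adjointable contraction $T$ on $\HH$ such that
\[
1-T^*T,\quad 1-TT^*,\quad [T,\lambda(g)]\ \in J\qquad(g\in G)
\]
and $\ch_k\Index(P_\lambda TP_\lambda)\neq0$. Here the index is that of an operator on the range of $P_\lambda$, and it lies in $K_0(C(Y)\otimes J)=K^0(Y)\otimes\Q$.
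\end{proposition}

\begin{proof}
Let $\Delta$ be the simplex of finitely supported probability measures on $G$, with the CW structure of its barycentric subdivision. It is contractible and its cells have finite stabilizers, so its rational chain complex is a projective resolution of $\Q$ over $\Q G$. Hence a cellular $G$-map $\kappa:EG\to\Delta$ induces an isomorphism $H^*(\Delta/G;\Q)\cong H^*(BG;\Q)$. Take $BG$ simplicial. We can then choose $\alpha\in H^{2k}(\Delta/G;\Q)$ and a finite subcomplex $Y\subset BG$ on which the pullback of $\alpha$ is nonzero. Let $\tY\subset EG$ be the preimage of $Y$.

Apply Lemma~\ref{lem:e} to $\Delta/G$ and $\alpha$, and regard $e$ as an invariant function on $\Delta$. Then $e\circ\kappa$ defines a projection $e_Y\in C(Y)\otimes B$ with $\ch_k[e_Y]\neq0$.

A continuous map $f$ from $X$ to the projections of $B$ acts as a multiplier of $A\otimes B$ and commutes with $A\otimes1$. It therefore defines a $*$-homomorphism
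\[
\mu_f:A\to A\otimes B,\qquad \mu_f(b)=f\cdot(b\otimes1).
\]
Since $C_c(X)A$ is dense in $A$, the element $\mu_f(b)$ does lie in $A\otimes B$, and it is continuous in $f$ for uniform convergence on compact sets. Let $\iota:X\to\Delta$ be the $G$-map $\iota(x)=\sum_gc(g^{-1}x)\delta_g$. Then $\mu=\mu_{e\circ\iota}$ is equivariant, for the trivial action on $B$. Put
\[
z=\eta\otimes_A[\mu]\otimes_{A\otimes B}(d\otimes1_B)\in KK_G(\C,B).
\]

We first compute $z_Y$. For $D=A$ or $\C$, let $\nu_D:D_Y\to D_Y\otimes B$ be the map $b\mapsto e_Y\cdot(b\otimes1)$. For $0\leq t\leq 1$ and $\ty\in\tY$ set
\[
f_{t,\ty}(x)=e\big((1-t)\iota(x)+t\kappa(\ty)\big).
\]
This is jointly continuous and satisfies $f_{t,g\ty}(gx)=f_{t,\ty}(x)$. Applying $\mu_{f_{t,\ty}}$ at each point $\ty$ thus gives a homotopy of $*$-homomorphisms $A_Y\to A_Y\otimes B$ from $\mu_Y$ to $\nu_A$. Moreover
\[
[\nu_A]\otimes_{A_Y\otimes B}(d_Y\otimes1_B)=d_Y\otimes_{C(Y)}[\nu_\C],
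\]
because the cycle for $d_Y$ is $C(Y)$-linear and both sides are represented by the cycle for $d_Y\otimes1_B$ cut down by $e_Y$. Hence $z_Y=\gamma_Y\otimes_{C(Y)}[\nu_\C]=[\nu_\C]$. In particular $z_Y$ sends $[1]\in K^0(Y)$ to $[e_Y]$.

Next we represent $z$ on $\HH$. Being a product with $\eta$, it has a cycle on a module $E=E_\eta\otimes_AE'$, on which we may assume that $\C$ acts unitally. The central action of $C_0(X)$ on $A$ gives a nondegenerate covariant action on $E_\eta$, and hence on each graded part $E^j$ of $E$, $j=0,1$. Define
\[
W:E^j\to\ell^2(G)\otimes E^j,\qquad W\xi=\sum_g\delta_g\otimes c^{1/2}g^{-1}\xi .
\]
This is an isometry, with adjoint $\delta_g\otimes\xi\mapsto gc^{1/2}\xi$, and it intertwines the action of $G$ with $\lambda$. By the stabilization theorem \cite[13.6.2]{Bla}, the Hilbert $B$-module $E^j$ is a direct summand of $\ell^2\otimes B\cong B$. So $E^j$ is an equivariant direct summand of $\HH$.

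Since $\HH\cong\HH^{\oplus\infty}$ equivariantly, it follows that $E^j\oplus\HH\cong\HH$ (the argument of \cite{MP}). After adding the degenerate cycle given by the identity of $\HH$, the class $z$ is therefore represented by an operator $T:\HH\to\HH$ satisfying the stated relations. By functional calculus we may take $\|T\|\leq1$.

Finally, the isometry \eqref{eq:iso} carries $T_Y=\sum_it_i\lambda(g_i)T\lambda(g_i)^{-1}$ to $P_\lambda TP_\lambda$. So $\Index(P_\lambda TP_\lambda)=[e_Y]$.
\end{proof}

\section{Almost invariant projections and finite quotients}\label{sec:proj}

Let $\chi$ be the characteristic function of $(1/2,\infty)$. We shall need an explicit formula for the usual difference class in K-theory. Let $I$ be an ideal of a unital $C^*$-algebra $D$. Let $x_0\in D$ be a projection, and let $x\in D$ be selfadjoint, with $x-x_0\in I$ and with $1/2$ outside its spectrum. Put
\begin{equation}\label{eq:hat}
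\hat x=\diag(1,0)+w(x-x_0)w^*\in M_2(I^+),\qquad w=\begin{pmatrix}x_0\\1-x_0\end{pmatrix}.
\end{equation}
This is the conjugate of $\diag(x,1-x_0)$ by the unitary $\left(\begin{smallmatrix}x_0&1-x_0\\1-x_0&x_0\end{smallmatrix}\right)$, so we may define
\[
[x,x_0]=[\chi(\hat x)]-[\diag(1,0)]\in K_0(I).
\]
If $I=D$, this is $[\chi(x)]-[x_0]$. If $x'\in x_0+I$ is a projection with $\|x-x'\|<1/2$, then $[x,x_0]=[x',x_0]$, since $1/2$ stays outside the spectrum along the segment from $x$ to $x'$.

\begin{definition}
Let $\pi$ be a representation of a subgroup containing $S$ on a Hilbert space or Hilbert module $H$. Let $\pi$ act diagonally on $H\oplus H$, and put $p_0=\diag(0,1)$. A projection $p$ on $H\oplus H$ is \emph{admissible} if $p-p_0$ is compact and $\|[p,\pi(s)]\|<1/2$ for $s\in S$. In that case $x=pP_\pi p$ satisfies $\|x-x^2\|\leq\|[p,P_\pi]\|^2<1/4$ by \eqref{eq:norm}, and we set
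\[
\beta(\pi,p)=[pP_\pi p,\ p_0P_\pi]\in K_0\big(C(Y)\otimes\KK(H)\big).
\]
For a Hilbert space $H$ this group is $K^0(Y)$.
\end{definition}

An operator $b$ on $\ell^2(G)\otimes\C^N$ is \emph{supported in} $F\subset G$ if $b=1_Fb1_F$. When $H=\ell^2(G)\otimes\C^r$, we call $p$ \emph{finitely supported} if $p-p_0$ is supported in a finite set.

\begin{proposition}\label{prop:cut}
Let $Y$, $T$ and $k$ be as in Proposition~\ref{prop:fred}. There are integers $r_n$ and finitely supported admissible projections $p_n$ on $(\ell^2(G)\otimes\C^{r_n})^{\oplus2}$ such that $\ch_k\beta(\lambda,p_n)\neq0$ for all $n$, and $\|[p_n,\lambda(g)]\|\to0$ for all $g\in G$.
\end{proposition}

\begin{proof}
Write $B$ as the closure of an increasing union of full matrix algebras $B_l$ with units $b_l$. Fix a proper length function $|\cdot|$ on $G$. The operators $h_n=\max(0,1-|\cdot|/n)\otimes b_n$ form an approximate unit of $J$, and $\|[h_n,\lambda(g)]\|\leq|g|/n$. So the contractions $T_n=T(1-h_n)$ are compact perturbations of $T$, and
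\[
[T_n,\lambda(g)]=[T,\lambda(g)](1-h_n)-T[h_n,\lambda(g)]\to0 .
\]

To a contraction $R$ we attach the projection
\[
\Pi(R)=\begin{pmatrix}1-R^*R&(1-R^*R)^{1/2}R^*\\R(1-R^*R)^{1/2}&RR^*\end{pmatrix}.
\]
The map $\Pi$ is uniformly continuous and respects direct sums and unitary conjugation. If $R$ is unitary modulo compact operators, then $\Pi(R)-p_0$ is compact, and $\Index R=[\Pi(R),p_0]$ is the standard formula for the index map \cite[\S4.8]{HR}. In particular $\Pi(T_n)\in p_0+M_2(J)$ and $[\Pi(T_n),\lambda(g)]\to0$.

The finite dimensional algebras $\KK(\ell^2(F))\otimes B_l$, with $F\subset G$ finite, have dense directed union in $J$. By functional calculus there are projections $p_n$ such that $\|p_n-\Pi(T_n)\|\to0$ and $p_n-p_0$ has entries in one of these algebras. Then $[p_n,\lambda(g)]\to0$, so $p_n$ is admissible for large $n$.

Write $P=P_\lambda$ and $R_n=PT_nP+(1-P)T_n(1-P)$. The operator $R_n$ is a contraction, $R_n-T_n$ is compact, and $\|R_n-T_n\|\leq\|[T_n,P]\|\to0$ by \eqref{eq:norm}. The projection $\Pi(R_n)$ commutes with $P$, and $P\,\Pi(R_n)$ is the projection attached to the contraction $PT_nP$ on the range of $P$. Since $\|p_nPp_n-P\,\Pi(R_n)\|\to0$, for large $n$ we have
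\[
\beta(\lambda,p_n)=[P\,\Pi(R_n),\,p_0P]=\Index(PT_nP)=\Index(PTP),
\]
and this class has $\ch_k\neq0$. Discard the earlier terms.

If $B_l\cong M_{r_n}$ is the algebra used for $p_n$, we may regard $p_n$ as a finitely supported projection on $(\ell^2(G)\otimes\C^{r_n})^{\oplus2}$. The commutators $[p_n,\lambda(g)]=[p_n-p_0,\lambda(g)]$ keep their norms. By \eqref{eq:hat}, the class just computed is the image of the new class $\beta(\lambda,p_n)\in K^0(Y)$ under the map induced by $B_l\subset B$. That map is multiplication by a positive rational number, so the new class also has $\ch_k\neq0$.
\end{proof}

\begin{proposition}\label{prop:copy}
Let $G$ be locally residually finite, and let $p$ be a finitely supported admissible projection on $(\ell^2(G)\otimes\C^r)^{\oplus2}$. Let $L\supset S$ be a finite symmetric subset of $G$, and put $\varepsilon=\max_{g\in L}\|[p,\lambda(g)]\|$. There is a finite dimensional ucp map $\varphi$ on $G$ such that
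\begin{itemize}
\item[(i)] $\|\varphi(gh)-\varphi(g)\varphi(h)\|\leq\varepsilon^2$ for $g,h\in L$;
\item[(ii)] $1/2$ is not in the spectrum of $P_\varphi$, and $\ch_k[\chi(P_\varphi)]=\ch_k\beta(\lambda,p)$ for all $k\geq1$.
\end{itemize}
\end{proposition}

\begin{proof}
Let $a=p-p_0$ be supported in the finite set $F$, and let $G_0$ be the subgroup generated by $L\cup F$. Choose a homomorphism $\theta$ from $G_0$ to a finite group $\Gamma$ which is injective on $L^2F$. Let $\rho$ be the representation of $G_0$ on $\ell^2(\Gamma)\otimes\C^r$ by left translation through $\theta$.

Define $V:\ell^2(G)\to\ell^2(\Gamma)$ by $V\delta_g=\delta_{\theta(g)}$ for $g\in L^2F$, and $V\delta_g=0$ otherwise. On operators supported in $L^2F$, the map $b\mapsto b^\flat=VbV^*$ is an injective $*$-homomorphism, and it commutes with multiplication by $p_0$. Since $V\lambda(g)1_{LF}=\rho(g)V1_{LF}$ for $g\in L$, we have
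\begin{equation}\label{eq:copy}
\rho(g)\,b^\flat\rho(h)=\big(\lambda(g)\,b\,\lambda(h)\big)^\flat\qquad(g,h\in L,\ b\text{ supported in }LF).
\end{equation}
Thus $q=p_0+a^\flat$ is a projection, and $[q,\rho(g)]=[p,\lambda(g)]^\flat$ for $g\in L$. In particular $q$ is admissible.

We claim that $\beta(\rho,q)=\beta(\lambda,p)$. The element
\[
b=pP_\lambda p-p_0P_\lambda=aP_\lambda p_0+p_0P_\lambda a+aP_\lambda a
\]
is supported in $LF$, and \eqref{eq:copy} gives $qP_\rho q-p_0P_\rho=b^\flat$. Let $w_\lambda$ and $w_\rho$ be the columns in \eqref{eq:hat} for $x_0=p_0P_\lambda$ and $x_0=p_0P_\rho$. Then $w_\lambda bw_\lambda^*$ is supported in $L^2F$, and a second use of \eqref{eq:copy} gives
\[
w_\rho\,b^\flat w_\rho^*=(w_\lambda bw_\lambda^*)^\flat .
\]
So the two classes are defined by the same finite matrix over $C(Y)$, which proves the claim.

On the range of $q$, define
\[
\varphi(g)=q\rho(g)q\quad(g\in G_0),\qquad\varphi(g)=0\quad(g\notin G_0).
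\]
This map is ucp, since each matrix $(\varphi(s_i^{-1}s_j))$ splits into positive blocks according to the cosets $s_iG_0$. Part (i) follows from
\[
\varphi(gh)-\varphi(g)\varphi(h)=q\rho(g)(1-q)\rho(h)q\qquad(g,h\in L).
\]
For (ii), note that $P_\varphi=qP_\rho q$, so that $[\chi(P_\varphi)]=\beta(\rho,q)+[p_0P_\rho]$. The last term has $\ch_k=0$ by \eqref{eq:flat}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:3}]
Take $Y$, with its set $S$, from Proposition~\ref{prop:fred}, and take $p_n$ from Proposition~\ref{prop:cut}. Exhaust $G$ by increasing finite symmetric sets $L_n\supset S$. After passing to a subsequence of $(p_n)$, we have $\|[p_n,\lambda(g)]\|\leq1/n$ for $g\in L_n$. Proposition~\ref{prop:copy} then yields a ucp asymptotic homomorphism $(\varphi_n)$ with $\ch_k[\chi(P_{\varphi_n})]\neq0$ for every $n$.

Suppose that $\|\varphi_n(s)\oplus\sigma(s)-\pi(s)\|<1/2$ for all $s\in S$. By \eqref{eq:norm}, the selfadjoint element $P_{\varphi_n}\oplus P_\sigma$ is at distance less than $1/2$ from the projection $P_\pi$. Applying $\chi$ along the segment between them gives
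\[
[\chi(P_{\varphi_n})]=[P_\pi]-[P_\sigma]\quad\text{in }K^0(Y).
\]
The right side has $\ch_k=0$ by \eqref{eq:flat}, a contradiction.
\end{proof}

\end{document}
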